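\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,a4wide,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical complexity for L\'evy driven SDEs]{An unbiased multilevel Euler estimator with canonical complexity for SDEs driven by a L\'evy process}
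\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the computation of $\E\varphi(X_1)$ for a multidimensional stochastic differential equation driven by a L\'evy process $Y$ whose increments can be sampled. When $Y$ is a pure jump process, the multilevel Euler error converges in law faster than $n^{-1/2}$. Its variance nevertheless stays of order $1/n$, so the multilevel Monte Carlo method gains nothing. We replace the usual level difference by a signed sum of six Euler schemes, which use the same increments in different orders and groupings. For Lipschitz data and square integrable pure jump $Y$, the $L^2$ norm of this sum is bounded by the general rates that Jacod, and Ben Alaya, Kebaier and Ngo, obtained in law. For $C^{1,\gamma}$ data its variance is $O(n^{-1-\gamma})$ for every L\'evy process with $2+2\gamma$ moments. We deduce an unbiased estimator with finite variance and finite expected cost, and a multilevel estimator that satisfies a central limit theorem and has complexity $O(\varepsilon^{-2})$, with no logarithmic factor. The algorithm uses neither the characteristics of $Y$ nor derivatives of the coefficient. No ellipticity or commutativity is assumed.
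\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be an $\R^{d'}$-valued L\'evy process on a probability space $(\Omega,\mathcal F,\PP)$, and let $(b,c,F)$ be its characteristics, so that
\[
\E e^{\mathrm i\langle u,Y_t\rangle}=\exp\Big\{t\Big(\mathrm i\langle u,b\rangle-\tfrac12\langle u,cu\rangle+\int\big(e^{\mathrm i\langle u,x\rangle}-1-\mathrm i\langle u,x\rangle\1_{\{|x|\le1\}}\big)F(dx)\Big)\Big\}.
\]
Given $x_0\in\R^d$ and a Lipschitz map $f:\R^d\to\R^{d\times d'}$, let $X$ be the solution of
\begin{equation}\label{sde}
X_t=x_0+\int_0^tf(X_{u-})\,dY_u,\qquad t\in[0,1].
\end{equation}
Its Euler scheme with $n$ steps is defined by $X^n_0=x_0$ and
\[
X^n_{i/n}=X^n_{(i-1)/n}+f(X^n_{(i-1)/n})\,(Y_{i/n}-Y_{(i-1)/n}).
\]
We want to compute $P=\E\varphi(X_1)$ with root mean square error $\varepsilon$. An increment of $Y$, an Euler step and an evaluation of $\varphi$ each cost one unit. The multilevel Monte Carlo method of Giles \cite{Giles} writes $P$ as a telescoping sum of differences between schemes with $n$ and $nm$ steps. If these differences have second moment $O(1/n)$, the cost is $O(\varepsilon^{-2}\log^2\varepsilon)$. If they have second moment $O(n^{-1-\delta})$, the cost is $O(\varepsilon^{-2})$. This is the \emph{canonical} complexity, the one we would have if $X_1$ could be sampled exactly.

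The law of the Euler error is well understood. Jacod and Protter \cite{JP} showed that the rate is $\sqrt n$ when $c\ne0$, and Jacod \cite{Jacod} found faster rates when $c=0$. Ben Alaya, Kebaier and Ngo \cite{BKN} proved that the multilevel error $X^n-X^{nm}$ has the same rates. If $F(|x|>u)$ behaves like $u^{-\alpha}$ near zero, they are
\begin{equation}\label{jacodrates}
n\quad(\alpha<1),\qquad n/(\log n)^2\quad(\alpha=1),\qquad (n/\log n)^{1/\alpha}\quad(\alpha>1),
\end{equation}
apart from some degenerate or symmetric cases with $\alpha\le1$, where they are faster still. The paper \cite{BKN} ends with the problem of using these rates to obtain a central limit theorem for multilevel Monte Carlo. Such theorems were proved by Ben Alaya and Kebaier \cite{BK} for diffusions and by Dereich and Li \cite{DL} for $c\neq0$, in both cases at cost $\varepsilon^{-2}\log^2\varepsilon$.

The rates \eqref{jacodrates} suggest that the pure jump case should have canonical complexity. For the usual estimator there is an obstruction. Let $Y$ be real and centered with $\E Y_1^2=v>0$, and take $f(x)=x$, $x_0=1$. Then $\E(X_1^nX_1^{nm})=\E(X_1^n)^2=(1+v/n)^n$, so
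\begin{equation}\label{obstruction}
\Var(X_1^{nm}-X_1^n)=\Big(1+\frac v{nm}\Big)^{nm}-\Big(1+\frac vn\Big)^n\sim\frac{(m-1)v^2e^v}{2mn}
\end{equation}
whatever $F$ is. Two jumps of order one fall in the same step with probability of order $1/n$. This event does not affect a limit in law, but it dominates the variance. Permuting the fine increments cannot help, because in this example $X_1^{nm}$ does not depend on their order.

In this paper we remove the obstruction by working on three levels at once. We cut $[0,1]$ into $n$ blocks of four increments, and replace the level difference by
\begin{equation}\label{Dintro}
\begin{split}
D_n={}&\varphi(X_1^{n,1|2|3|4})+\varphi(X_1^{n,1|4|3|2})+\varphi(X_1^{n,1234})\\
&-\varphi(X_1^{n,12|34})-\varphi(X_1^{n,13|24})-\varphi(X_1^{n,14|23}).
\end{split}
\end{equation}
The superscript says how the increments of every block are grouped into Euler steps, and in which order these steps are taken. The expectation of $D_n$ is the difference of two consecutive Richardson extrapolations, so it telescopes. Moreover, any two increments of a block are treated in the same three ways by the positive and by the negative terms. A double jump therefore cancels exactly, however large it is and however nonlinear $f$ and $\varphi$ are.

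For Lipschitz $f$ and $\varphi$, we prove that $\|D_n\|_{L^2}$ is bounded by the reciprocals of the rates \eqref{jacodrates}. For $f,\varphi\in C^{1,\gamma}$, we prove that $\E D_n^2=O(n^{-1-\gamma})$ with no restriction on the small jumps or on the Gaussian part. This gives canonical complexity, a central limit theorem and an unbiased estimator. The main difficulty is that different blocks ask for different pairings of the positive and negative terms in \eqref{Dintro}. We follow a transport distance between the two triples of schemes, and change the pairing only when a block produces an error larger than their current spread. The argument does not use any expansion of the weak error.

Let us compare with earlier work. Belomestny and Nagapetyan \cite{BN} obtain the cost $\varepsilon^{-2}\log^2\varepsilon$ for L\'evy driven equations, also with some approximate increments. When the level variance is of order $1/n$, the weighted estimator of Lemaire and Pag\`es \cite{LP} removes one logarithm, provided the weak error can be expanded to all orders. Dereich and Heidenreich \cite{DH} and Dereich \cite{Dereich} study a different problem, in which one samples from $F$ and the payoff depends on the whole path. Their error is of order $(\text{cost})^{-1/2}$, up to logarithms at worst, when the Blumenthal--Getoor index is below one, and it is polynomially larger when the index is above one. For diffusions, Giles and Szpruch \cite{GS} reach canonical complexity by swapping the increments of a truncated Milstein scheme. The idea of permuting increments is theirs. It was extended to longer blocks in \cite{BKNanti} and combined with extrapolation in \cite{MPV}. These methods rely on the Milstein correction, and so on the quadratic variation of $Y$ being deterministic. We also use Richardson extrapolation of the Euler scheme \cite{TT} and the randomization of McLeish \cite{McLeish} and Rhee and Glynn \cite{RG}. We are not aware of an earlier estimator of canonical complexity for a general equation \eqref{sde} when the index exceeds one, or when $Y$ has both a Gaussian part and infinitely many jumps.

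Section \ref{sec:2} introduces the hypotheses, the six schemes and the rates. Section \ref{sec:3} states the main results and derives them from Proposition \ref{prop:key}, which is proved in Section \ref{sec:4}. The moment estimates are collected in Appendix \ref{app:A}, and Appendix \ref{app:B} shows that the rate is sharp.

\section{General settings and notations}\label{sec:2}

Vectors carry the Euclidean norm and linear maps the operator norm. We write $A\lesssim A'$ for $A\le CA'$, where the constant $C$ does not depend on $n$. Throughout the paper,
\[
s\in[1,2],\qquad\gamma=s-1,\qquad\omega(x)=\min(x^2,x^s)\quad(x\ge0).
\]
A map belongs to $\cC^s$ if it is globally Lipschitz and, when $s>1$, has a globally $\gamma$-H\"older derivative. Our standing assumption is
\begin{equation}\label{Hs}\tag{\textbf{H}$_s$}
f\in\cC^s\quad\text{and}\quad\E|Y_1|^{2s}<\infty.
\end{equation}
By Kunita's inequality \cite[Theorem 4.4.23]{App}, it implies
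\begin{equation}\label{mom}
|\E Y_t|+\E|Y_t|^2+\E|Y_t|^{2s}\lesssim t,\qquad t\in[0,1].
\end{equation}
It also implies the classical estimate
\begin{equation}\label{euler}
\E|X_1^n-X_1|^2\lesssim 1/n,
\end{equation}
which follows from It\^o's isometry, Gronwall's lemma and $\E|X_t-X_{\lfloor nt\rfloor/n}|^2\lesssim1/n$.

The activity of the small jumps is measured by one of the following hypotheses.
\begin{gather}
c=0\quad\text{and}\quad\int_{|x|\le1}|x|^\beta F(dx)<\infty.\label{Hvar}\tag{\textbf{H}$^\beta_{\rm var}$}\\
c=0\quad\text{and}\quad F(|x|>u)\le Cu^{-\alpha}\ \text{ for }u\in(0,1].\label{Htail}\tag{\textbf{H}$^\alpha_{\rm tail}$}
\end{gather}
For a Lipschitz function $\varphi$, let $\osc(x,\rho)$ be the essential supremum of $|\nabla\varphi(y)-\nabla\varphi(y')|$ over $y,y'$ in the open ball with center $x$ and radius $\rho$. We will use the hypothesis
\begin{equation}\label{Hphi}\tag{\textbf{H}$_\varphi$}
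\varphi\text{ is Lipschitz and, for some }\kappa\in(0,1],\quad\E\osc(X_1,\rho)\le C\rho^\kappa\ \text{ for }\rho\in(0,1].
\end{equation}
It holds if $\varphi\in\cC^{s'}$ for some $s'>1$. It also holds if $\varphi$ is Lipschitz with bounded second derivatives outside a closed set $\Sigma$ such that $\PP(\mathrm{dist}(X_1,\Sigma)\le\rho)\le C\rho^\kappa$. This is the usual situation for calls, puts and baskets.

We obtain canonical complexity in two cases.
\begin{enumerate}[\bf(A)]
\item The function $f$ is Lipschitz, $\E|Y_1|^2<\infty$, and \eqref{Hvar} holds for some $\beta\in[1,2)$. The payoff $\varphi$ is Lipschitz or, more generally, globally $\eta$-H\"older with $\eta\in(\beta/2,1]$.
\item Hypotheses \eqref{Hphi} and \eqref{Hs} hold for some $s>1$. The L\'evy process is otherwise arbitrary.
\end{enumerate}

\begin{example}
Let $Y$ be a Brownian motion in $\R^{d'}$, time changed by an independent exponentially tempered stable subordinator of index $\alpha/2\in(0,1)$. For $\alpha=1$ this is a normal inverse Gaussian process. All moments of $Y$ are finite and \eqref{Htail} holds. Increments over times $t\le1$ can be sampled exactly at bounded expected cost, by rejection from a stable law. So case (A) applies for every $\alpha\in(0,2)$, and case (B) still applies after adding an independent Brownian motion.
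\end{example}

\subsection{The six schemes}
For $1\le i\le n$ and $1\le j\le4$, set $\xi_{i,j}=Y_{(4i-4+j)/4n}-Y_{(4i-5+j)/4n}$. A \emph{pattern} is an ordered partition $p$ of $\{1,2,3,4\}$ into groups. Given $\xi_1,\dots,\xi_4\in\R^{d'}$, let $\Phi_p(x;\xi_1,\dots,\xi_4)$ be the result of taking, from $x$, one Euler step $y\mapsto y+f(y)\sum_{j\in J}\xi_j$ for each group $J$ of $p$, in the order of the groups. Define
\[
X^{n,p}_0=x_0,\qquad X^{n,p}_{i/n}=\Phi_p\big(X^{n,p}_{(i-1)/n};\xi_{i,1},\dots,\xi_{i,4}\big).
\]
We use the patterns
\[
\cP_+=\{1|2|3|4,\ 1|4|3|2,\ 1234\},\qquad\cP_-=\{12|34,\ 13|24,\ 14|23\},
\]
with weights $w_p=\pm1$ for $p\in\cP_\pm$. We put $\cP=\cP_+\cup\cP_-$ and $o=1234$, so that $X^{n,o}=X^n$. The variable \eqref{Dintro} is
\[
\boxed{D_n=\sum_{p\in\cP}w_p\,\varphi(X_1^{n,p}).}
\]
It requires $4n$ increments and $15n$ Euler steps. Let $P_n=\E\varphi(X^n_1)$. Since the $\xi_{i,j}$ are i.i.d.,
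\begin{equation}\label{tele}
\E D_n=2P_{4n}-3P_{2n}+P_n=(2P_{4n}-P_{2n})-(2P_{2n}-P_n).
\end{equation}

Write $j\prec_pk$ if the group of $j$ comes strictly before the group of $k$ in $p$. The table records whether $j$ comes before ($<$), after ($>$) or together with ($=$) $k$.
\[
\begin{array}{c|ccc|ccc}
(j,k)&1|2|3|4&1|4|3|2&1234&12|34&13|24&14|23\\\hline
(1,2)&<&<&=&=&<&<\\
(1,3)&<&<&=&<&=&<\\
(1,4)&<&<&=&<&<&=\\
(2,3)&<&>&=&<&>&=\\
(2,4)&<&>&=&<&=&>\\
(3,4)&<&>&=&=&<&>
\end{array}
\]
The two halves of each row contain the same symbols. Hence, for all $j\ne k$:
\begin{enumerate}[\bf(P1)]
\item there is a bijection $\sigma:\cP_+\to\cP_-$ such that $j$ and $k$ have the same relative position in $p$ and in $\sigma(p)$, for every $p\in\cP_+$;
\item $\sum_{p\in\cP}w_p\1_{\{j\prec_pk\}}=0$.
\end{enumerate}

\subsection{Admissible rates}
Let $\xi,\xi'$ be independent copies of $Y_{1/4n}$. We call a sequence $(r_n)$ in $(0,1]$ \emph{admissible} if
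\begin{equation}\label{adm}
\frac1n+\E|\xi|^s\lesssim r_n^s\qquad\text{and}\qquad n\,\E\,\omega\Big(\frac{|\xi||\xi'|}{r_n}\Big)\lesssim1.
\end{equation}
The next lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:rates}
Under \eqref{Hs}, the following sequences are admissible:
\begin{enumerate}[\rm(i)]
\item $r_n=n^{-1/2}$, always;
\item $r_n=n^{-1/\beta}$, if \eqref{Hvar} holds with $s\le\beta\le2$;
\item $r_n=(\log(n+1)/n)^{1/\alpha}$, if \eqref{Htail} holds with $s<\alpha<2$;
\item $r_n=\log^2(n+1)/n$, if \eqref{Htail} holds with $s=\alpha=1$.
\end{enumerate}
\end{lemma}

\subsection{Distances between the six schemes}\label{sec:conf}
Fix $n$ and an admissible sequence, and write $h=1/n$ and $r=r_n$. To a configuration $\bx=(x_p)_{p\in\cP}$ of six points in $\R^d$ we attach the nonnegative numbers $M,S,W$ and the vector $B$ given by
\begin{gather*}
M^2=1+\sum_{p\in\cP}|x_p|^2,\qquad S^2=r^2M^2+\sum_{p\in\cP}|x_p-x_o|^2,\\
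W^2=\min_\sigma\sum_{p\in\cP_+}|x_p-x_{\sigma(p)}|^2,\qquad B=\sum_{p\in\cP}w_px_p,
\end{gather*}
where the minimum runs over the bijections $\cP_+\to\cP_-$. Thus $S$ is the spread of the configuration, $W$ is the transport distance between its positive and negative points, and $B/3$ is the difference of their barycenters. We also set
\[
K=(MS)^s,\qquad G=W^2S^{2\gamma}.
\]
We will often use
\begin{equation}\label{order}
rM\le S\lesssim M,\qquad W\lesssim S,\qquad (rM)^aS^{2s-a}\le r^sK\quad\text{for }s\le a\le2s.
\end{equation}
Let $s>1$ and $\psi\in\cC^s$. The Lipschitz constant of $\psi-D\psi(x_o)$ on the ball with center $x_o$ and radius $S$ is at most $CS^\gamma$. Pairing the points by an optimal $\sigma$ gives
\begin{equation}\label{test}
\Big|\sum_{p\in\cP}w_p\psi(x_p)\Big|\lesssim|B|+G^{1/2}.
\end{equation}

\section{Main results}\label{sec:3}

Our first theorem bounds the second moment of the level variable.

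\begin{theorem}\label{thm:var}
Assume \eqref{Hs}, and let $(r_n)$ be admissible. If $\varphi\in\cC^s$, then
\[
\E D_n^2\le Cr_n^{2s}\qquad\text{for all }n\ge1.
\]
If $s=1$ and $\varphi$ is globally $\eta$-H\"older with $0<\eta\le1$, then $\E D_n^2\le Cr_n^{2\eta}$. The constant $C$ depends only on $s$, $|x_0|$, $|f(0)|$, the Lipschitz and H\"older constants of the data, and the constants in \eqref{mom} and \eqref{adm}. It does not otherwise depend on the dimensions.
\end{theorem}

\begin{proof}
Consider the configuration $(X_1^{n,p})_{p\in\cP}$. If $s>1$, then \eqref{test} gives $D_n^2\lesssim|B|^2+G$. If $s=1$, then $G=W^2$ and $D_n^2\lesssim W^{2\eta}$. In both cases we conclude by Proposition \ref{prop:key}, together with Jensen's inequality when $\eta<1$.
\end{proof}

\begin{remark}
Take $s=1$ and assume \eqref{Htail}. By Lemma \ref{lem:rates}, for all Lipschitz $f$ and $\varphi$ and $n\geq2$,
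\[
\|D_n\|_{L^2}\lesssim\frac1n\quad(\alpha<1),\qquad\frac{\log^2n}n\quad(\alpha=1),\qquad\Big(\frac{\log n}n\Big)^{1/\alpha}\quad(1<\alpha<2).
\]
So the rates in law \eqref{jacodrates} become rates in $L^2$, in contrast with \eqref{obstruction}. For an arbitrary L\'evy process satisfying \eqref{Hs} and $\varphi\in\cC^s$, we get $\E D_n^2\lesssim n^{-s}$. For $s=2$ this is the order obtained for diffusions in \cite{GS}.
\end{remark}

We now define the estimators. Set
\[
Z_0=2\varphi(X_1^2)-\varphi(X_1^1),\qquad Z_\ell=D_{2^{\ell-1}}\quad(\ell\ge1),\qquad\pi_\ell=2^{-\ell}(\ell+1)^{-2},\qquad\bar\pi=\sum_{\ell\ge0}\pi_\ell.
\]
Let $\Lambda$ be independent of $Y$, with $\PP(\Lambda=\ell)=\pi_\ell/\bar\pi$. For a budget $N\ge1$, let $N_\ell=\lfloor N\pi_\ell\rfloor$, and let $L$ be the largest $\ell$ with $N_\ell\ge1$. Let $Z_{\ell,k}$ be independent variables, with $Z_{\ell,k}$ distributed as $Z_\ell$. We put
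\[
\widehat Z=\frac{\bar\pi}{\pi_\Lambda}Z_\Lambda,\qquad\widehat Q_N=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}Z_{\ell,k}.
\]
Neither estimator has a parameter that depends on $Y$, $f$ or $\varphi$.

\begin{theorem}\label{thm:main}
In each of the cases {\rm(A)} and {\rm(B)} there is $\delta>0$ such that $\E D_n^2\lesssim n^{-1-\delta}$, and the following statements hold.
\begin{enumerate}[\rm(a)]
\item The estimator $\widehat Z$ satisfies $\E\widehat Z=\E\varphi(X_1)$. It has finite variance and finite expected cost.
\item The cost of $\widehat Q_N$ is at most a universal constant times $N$. The number $\mathcal V=\sum_{\ell\ge0}\Var(Z_\ell)/\pi_\ell$ is finite, and as $N\to\infty$,
\[
\sqrt N\big(\widehat Q_N-\E\varphi(X_1)\big)\xrightarrow{\ \mathcal L\ }\mathcal N(0,\mathcal V),\qquad N\,\E\big(\widehat Q_N-\E\varphi(X_1)\big)^2\longrightarrow\mathcal V.
\]
\end{enumerate}
In particular, a root mean square error $\varepsilon$ is reached at cost $O(\varepsilon^{-2})$.
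\end{theorem}

\begin{proof}
\emph{Decay of the second moments.} In case (A), Theorem \ref{thm:var} with $s=1$ and Lemma \ref{lem:rates}(ii) give $\delta=2\eta/\beta-1$.

In case (B), take $r_n=n^{-1/2}$ and $\rho=n^{-1/4}$, and consider the configuration $(X_1^{n,p})_{p\in\cP}$. Let $\Gamma$ be the event that its six points lie in the open ball with center $X_1$ and radius $\rho$. We have $|X_1^{n,p}-X_1|\le S+|X_1^n-X_1|$, and $\E S\lesssim r_n$ by Proposition \ref{prop:key}. With \eqref{euler} and Markov's inequality this gives $\PP(\Gamma^c)\lesssim n^{-1/4}$. The bounded variable $O=\osc(X_1,\rho)+\1_{\Gamma^c}$ therefore satisfies $\E O\lesssim n^{-\kappa/4}$.

On $\Gamma$, subtract from $\varphi$ the linear function whose gradient is the mean of $\nabla\varphi$ over the ball. The difference is $\osc(X_1,\rho)$-Lipschitz on the ball. On $\Gamma^c$, use that $\varphi$ is Lipschitz. In both cases $|D_n|\lesssim|B|+WO$. Since $W^{2s}\lesssim G$ and $O$ is bounded, H\"older's inequality and Proposition \ref{prop:key} yield
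\[
\E D_n^2\lesssim\E|B|^2+(\E G)^{1/s}(\E O)^{\gamma/s}\lesssim n^{-s}+n^{-1-\kappa\gamma/(4s)}.
\]
So we may take $\delta=\kappa\gamma/(4s)$.

\emph{Proof of} (a). The remaining arguments are standard; compare \cite{RG,GLP}. We have shown that $\E Z_\ell^2\lesssim2^{-(1+\delta)\ell}$. By \eqref{euler}, $P_n\to P$, so \eqref{tele} gives $\sum_\ell\E Z_\ell=P$. Hence $\E\widehat Z^2=\bar\pi\sum_\ell\E Z_\ell^2/\pi_\ell<\infty$ and $\E\widehat Z=P$. A sample of $Z_\ell$ costs at most $C2^\ell$, and $\sum_\ell2^\ell\pi_\ell<\infty$.

\emph{Proof of} (b). The cost is at most $CN\sum_\ell2^\ell\pi_\ell$. For $\ell\le L$ we have $N/N_\ell\le2/\pi_\ell$, and $N/N_\ell\to1/\pi_\ell$ for fixed $\ell$. By dominated convergence, $N\Var(\widehat Q_N)\to\mathcal V$. Since $N<1/\pi_{L+1}$,
\[
N(\E\widehat Q_N-P)^2\le N\Big(\sum_{\ell>L}\|Z_\ell\|_{L^2}\Big)^2\lesssim(L+2)^22^{-\delta L}\longrightarrow0.
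\]
Finally, fix $\ell_0$. After centering and multiplying by $\sqrt N$, the levels $\ell\le\ell_0$ converge in law to $\mathcal N(0,\sum_{\ell\le\ell_0}\Var(Z_\ell)/\pi_\ell)$, by the classical central limit theorem. The other levels have total variance at most $2\sum_{\ell>\ell_0}\Var(Z_\ell)/\pi_\ell$, uniformly in $N$. Letting $\ell_0\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Time can be taken as a coordinate of $Y$. Equations with a drift are thus included, and so are payoffs that depend on $\int_0^1\psi(X_t)dt$ with $\psi\in\cC^s$, by enlarging $X$.

The order $\varepsilon^{-2}$ cannot be improved, in the worst case, by a method that learns about $Y$ only through $N$ increments over times $t\le1$. Indeed, let $X=Y$ be a Brownian motion with drift $\theta$, and $\varphi(x)=x$. The Kullback--Leibler divergence between the laws of the observations for $\theta=0$ and for $\theta=N^{-1/2}$ is at most $1/2$. Le Cam's two point bound then gives an error of order at least $N^{-1/2}$.
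\end{remark}

Our last result, proved in Appendix \ref{app:B}, shows that Theorem \ref{thm:var} is sharp, including the logarithm.

\begin{proposition}\label{prop:sharp}
Let $1\le s<\alpha<2$ and $r_n=(\log(n+1)/n)^{1/\alpha}$. Let $Y$ be real with $b=c=0$ and $F(dx)=|x|^{-1-\alpha}\1_{\{|x|\le1\}}dx$. Take $d=2$, $x_0=0$ and $f(x)=(1,x^{(1)})^\top$. There are payoffs $\varphi_n\in\cC^s$, with uniformly bounded Lipschitz and H\"older constants, for which $\liminf_nr_n^{-2s}\,\E D_n^2>0$.
\end{proposition}

\section{Error analysis}\label{sec:4}

In this section we assume \eqref{Hs} and keep the notation of Section \ref{sec:conf}. We follow $K$, $G$ and $B$ through one block, starting from a deterministic configuration. All constants are independent of this configuration.

\subsection{Estimates on a single block}
Let $\xi_1,\dots,\xi_4$ be independent copies of $Y_{h/4}$, and drop them from the notation $\Phi_p(x)$. Let $\delta_{p,k}(x)$ be the displacement from $x$ just before the step that contains $k$. Then
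\begin{equation}\label{rec}
\delta_{p,k}(x)=\sum_{j\prec_pk}f\big(x+\delta_{p,j}(x)\big)\xi_j,\qquad\Phi_p(x)=x+\sum_{k=1}^4f\big(x+\delta_{p,k}(x)\big)\xi_k,
\end{equation}
and $\delta_{p,k}(x)$ is a function of $(\xi_j)_{j\ne k}$. We define the rest term
\[
\cR_p(x)=\Phi_p(x)-x-f(x)(\xi_1+\dots+\xi_4).
\]
Let $a_1\ge a_2\ge a_3\ge a_4$ be the norms $|\xi_j|$ in decreasing order, and let $b_i=1+a_i$. Set
\[
z=b_1b_2b_3b_4-1,\qquad e=z-(a_1+a_2+a_3+a_4),\qquad g=a_1a_3b_2b_4.
\]
The variable $z$ will bound the displacement, $e$ the interactions between increments, and $g$ all interactions except the one between the two largest increments. The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:mom}
We have
\begin{gather}
\E z\lesssim r,\qquad\E z^s\lesssim r^s,\qquad\E(z^2+z^{2s})\lesssim h,\qquad\E e^2\lesssim h^2,\label{m1}\\
\E\,\omega(e/r)\lesssim h,\qquad\E(z^ue^v)\lesssim hr^v\quad\text{for }u,v\in\{1,s\},\label{m2}\\
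\E\big(g^2(1+z)^{2\gamma}\big)\lesssim hr^2,\qquad\E(g^2e^{2\gamma})\lesssim hr^{2s}.\label{m3}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:block}
Write $\langle x\rangle=1+|x|$. For all $p$, $k$ and $x$:
\begin{enumerate}[\rm(a)]
\item $|\delta_{p,k}(x)|+|\Phi_p(x)-x|\lesssim\langle x\rangle z$, and the maps $\delta_{p,k}$ and $\Phi_p-\mathrm{id}$ are $Cz$-Lipschitz;
\item $|\cR_p(x)|+|\delta_{p,k}(x)-\sum_{j\prec_pk}f(x)\xi_j|\lesssim\langle x\rangle e$, and $|\E\cR_p(x)|\lesssim\langle x\rangle rh$;
\item there is a bijection $\sigma^*:\cP_+\to\cP_-$, depending on the increments, such that $|\Phi_p(x)-\Phi_{\sigma^*(p)}(x)|\lesssim\langle x\rangle g$ for all $p\in\cP_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
An Euler step with increment $\zeta$ moves $x$ by at most $C\langle x\rangle|\zeta|$. It changes the difference $x-y$ of two points by at most $C|\zeta||x-y|$. Composing at most four steps gives (a). In these bounds, $z$ may be replaced by $\prod(1+|\xi_j|)-1$, with the product restricted to the increments that have been used. For $\delta_{p,k}$ we may thus use $z_k=\prod_{j\ne k}(1+|\xi_j|)-1$.

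By \eqref{rec}, both quantities in (b) are sums of terms $(f(x+\delta_{p,j}(x))-f(x))\xi_j$. Such a term is bounded by $C\langle x\rangle z_j|\xi_j|\le C\langle x\rangle e$. Its two factors are independent, so its mean is at most $C\langle x\rangle|\E\xi_j|\,\E z\lesssim\langle x\rangle hr$.

For (c), we first check that replacing $\xi_l$ by $0$ changes $\cR_p(x)$ by at most $C\langle x\rangle|\xi_l|z_l$. Just after the step that contains $l$, the two trajectories differ by $y=f(x+\delta_{p,l}(x))\xi_l$. We have
\[
|y-f(x)\xi_l|\lesssim\langle x\rangle z_l|\xi_l|,\qquad|y|\lesssim\langle x\rangle|\xi_l|\prod_{j\prec_pl}(1+|\xi_j|).
\]
The later steps change this difference by at most $C|y|\big(\prod_{l\prec_pj}(1+|\xi_j|)-1\big)\lesssim\langle x\rangle|\xi_l|z_l$, as claimed.

Consequently, replacing the two smallest increments by $0$ changes each $\cR_p(x)$ by at most
\[
C\langle x\rangle(a_3\,a_1b_2b_4+a_4\,a_1b_2b_3)\lesssim\langle x\rangle g.
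\]
Let $\sigma^*$ be given by (P1) for the indices of the two largest increments. After the replacement, $p$ and $\sigma^*(p)$ perform exactly the same nontrivial Euler steps. Since $\Phi_p-\Phi_{\sigma^*(p)}=\cR_p-\cR_{\sigma^*(p)}$, (c) follows.
\end{proof}

Now fix a configuration $\bx$, and let a prime denote values at $\bx'=(\Phi_p(x_p))_{p\in\cP}$. Let $\sigma$ be optimal for $\bx$. Then $M$, $S$ and $W$ are the norms of the vectors
\[
\bu=(1,\bx),\qquad\bv=\big(r\bu,(x_p-x_o)_{p\in\cP}\big),\qquad\bw=(x_p-x_{\sigma(p)})_{p\in\cP_+}.
\]
Let $\Delta\bu,\Delta\bv,\Delta\bw$ be their changes from $\bx$ to $\bx'$, with $\sigma$ held fixed. In particular $W'\le|\bw+\Delta\bw|$. We have $x_p'-x_p=f(x_p)\sum_j\xi_j+\cR_p(x_p)$. Lemma \ref{lem:block}(b) and $rM\le S$ therefore give
\begin{equation}\label{incr}
\begin{aligned}
|\Delta\bu|&\lesssim Mz,&\qquad|\E\Delta\bu|&\lesssim hM,\\
|\Delta\bv|&\lesssim Sz+Me,&|\E\Delta\bv|&\lesssim hS,\\
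|\Delta\bw|&\lesssim Wz+Me,&|\E\Delta\bw|&\lesssim h(W+rM).
\end{aligned}
\end{equation}

\subsection{Behavior of the spread}

\begin{lemma}\label{lem:K}
$\E K'\le(1+Ch)K$.
\end{lemma}

\begin{proof}
For vectors $y\ne0$ and $\zeta$,
\[
|y+\zeta|^s\le|y|^s\Big(1+s\frac{\langle y,\zeta\rangle}{|y|^2}+C\omega\big(|\zeta|/|y|\big)\Big).
\]
For $|\zeta|\le|y|$ this follows from the concavity of $x\mapsto x^{s/2}$, and for $|\zeta|>|y|$ from the triangle inequality. We apply it to $\bu$ and $\bv$, noting that $Me/S\le e/r$. By \eqref{incr},
\[
M'^s\le M^s\big(1+A_1+C\omega(z)\big),\qquad S'^s\le S^s\big(1+A_2+C\omega(z)+C\omega(e/r)\big),
\]
where $|A_1|\lesssim z$, $|A_2|\lesssim z+e/r$ and $|\E A_1|+|\E A_2|\lesssim h$. Multiplying these inequalities gives
\[
\frac{K'}K\le1+A_1+A_2+C\Big(z^2+\omega(e/r)+(z+z^s)\big(z+z^s+e/r+(e/r)^s\big)\Big).
\]
We conclude by \eqref{m1} and \eqref{m2}.
\end{proof}

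\subsection{Behavior of the transport distance}
This is the step where double jumps cancel. Keeping the pairing $\sigma$ costs $Me$, while switching to $\sigma^*$ costs essentially $S$, and we pay only the smaller of the two.

\begin{lemma}\label{lem:G}
$\E G'\le(1+Ch)G+Chr^sK$.
\end{lemma}

\begin{proof}
Set $\lambda=Me/S$ and $T=M^2g^2\big(S(1+z)+Me\big)^{2\gamma}$. Introduce the linear term
\[
A=2S^{2\gamma}\langle\bw,\Delta\bw\rangle+2\gamma W^2S^{2\gamma-2}\langle\bv,\Delta\bv\rangle.
\]
By \eqref{incr} and \eqref{order},
\begin{equation}\label{lin}
|A|\lesssim Gz+G^{1/2}S^s\lambda,\qquad|\E A|\lesssim h\big(G+(rM)^2S^{2\gamma}\big)\lesssim h(G+r^sK).
\end{equation}
We claim that, for all values of the increments,
\begin{equation}\label{claim}
G'-G-A\le C\Big(G(z^2+z^{2s})+S^{2s}\omega(\lambda)+K(ze)^s+T\Big).
\end{equation}

\emph{First case: $z\le1$ and $\lambda\le1$.} We keep the pairing $\sigma$. The inequality $(1+x)^\gamma\le1+\gamma x$, valid for $x\ge-1$, gives
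\[
G'\le\big(W^2+2\langle\bw,\Delta\bw\rangle+|\Delta\bw|^2\big)S^{2\gamma}\Big(1+\gamma\,\frac{2\langle\bv,\Delta\bv\rangle+|\Delta\bv|^2}{S^2}\Big).
\]
Here $|\Delta\bv|/S\lesssim z+\lambda\le2$ and $|\Delta\bw|\lesssim Wz+S\lambda$. Expanding the product and using $W\lesssim S$, we get
\[
G'-G-A\le CS^{2\gamma}\big(|\Delta\bw|^2+W^2|\Delta\bv|^2/S^2\big)\lesssim Gz^2+S^{2s}\lambda^2.
\]
This proves \eqref{claim}, because $\omega(\lambda)=\lambda^2$.

\emph{Second case: $z>1$ or $\lambda>1$.} We bound $|A|$ and $G'$ separately. Recall that $G\lesssim S^{2s}$. If $\lambda>1$, then $Gz\le Gz^2+G$, and both $G$ and $G^{1/2}S^s\lambda$ are at most $CS^{2s}\lambda^s$. If $\lambda\le1<z$, then $Gz\le Gz^2$ and $G^{1/2}S^s\lambda\le Gz^2+S^{2s}\lambda^2$. In both situations \eqref{lin} gives
\[
|A|\lesssim Gz^2+S^{2s}\omega(\lambda).
\]
Keeping $\sigma$ gives $W'\lesssim W(1+z)+Me$. On the other hand, Lemma \ref{lem:block}(a) gives $|\Phi_p(x_p)-\Phi_p(x_o)|\lesssim S(1+z)$ for every $p$. By Lemma \ref{lem:block}(c) at the point $x_o$, switching to $\sigma^*$ therefore gives $W'\lesssim S(1+z)+Mg$.

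Let $\mu$ and $\nu$ be the smaller and the larger of the two numbers $Me$ and $S(1+z)$. We have shown that
\[
W'\lesssim W(1+z)+\mu+Mg,
\]
and $S'\lesssim\nu$ by \eqref{incr}. If $\nu=S(1+z)$, then $W^2(1+z)^2\nu^{2\gamma}=G(1+z)^{2s}$. If $\nu=Me$, then $W(1+z)\lesssim\mu$. Moreover, since $s\le2$,
\[
\mu^2\nu^{2\gamma}\le(\mu\nu)^s=Ke^s(1+z)^s.
\]
Hence
\[
G'\lesssim G(1+z)^{2s}+Ke^s(1+z)^s+T.
\]
If $z>1$, the first two terms are at most $C(Gz^{2s}+K(ze)^s)$. If $z\le1<\lambda$, they are at most $CS^{2s}\omega(\lambda)$, because $Ke^s=S^{2s}\lambda^s$. This proves \eqref{claim}.

It remains to take expectations in \eqref{claim}. We have $\lambda=\theta e/r$ with $\theta=rM/S\le1$, so $\omega(\lambda)\le\theta^s\omega(e/r)$. Since $S^{2s}\theta^s=r^sK$, \eqref{m2} gives
\[
S^{2s}\,\E\,\omega(\lambda)+K\,\E(ze)^s\lesssim hr^sK.
\]
By \eqref{m3} and \eqref{order},
\[
\E T\lesssim h\big((rM)^2S^{2\gamma}+(rM)^{2s}\big)\lesssim hr^sK.
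\]
Together with \eqref{m1} and \eqref{lin}, these bounds prove the lemma.
\end{proof}

\subsection{Behavior of the barycenters}

\begin{lemma}\label{lem:B}
If $s>1$, then $\E|B'|^2\le(1+Ch)|B|^2+Ch(G+r^sK)$.
\end{lemma}

\begin{proof}
By \eqref{rec},
\[
B'=B+\sum_{k=1}^4H_k\xi_k,\qquad H_k=\sum_{p\in\cP}w_pf\big(x_p+\delta_{p,k}(x_p)\big).
\]
Since $H_k$ is independent of $\xi_k$, \eqref{mom} gives $\E|B'|^2\le|B|^2+Ch(|B|^2+\sum_k\E|H_k|^2)$. It is thus enough to show that
\begin{equation}\label{Hk}
\E|H_k|^2\lesssim|B|^2+G+r^sK.
\end{equation}
We will use the bound
\begin{equation}\label{second}
|f(x+y+y')-f(x+y)-f(x+y')+f(x)|\lesssim(|y||y'|)^{s/2}.
\end{equation}
Indeed, the left side is at most $C|y||y'|^\gamma$ and at most $C|y'||y|^\gamma$, and we take the geometric mean.

Write $H_k=\sum_pw_pf(x_p)+I_k+J_k$, where
\begin{align*}
I_k&=\sum_pw_p\Big(f\big(x_p+\delta_{p,k}(x_p)\big)-f(x_p)-f\big(x_o+\delta_{p,k}(x_o)\big)+f(x_o)\Big),\\
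J_k&=\sum_pw_p\Big(f\big(x_o+\delta_{p,k}(x_o)\big)-f(x_o)\Big).
\end{align*}
The first sum is at most $C(|B|+G^{1/2})$, by \eqref{test}.

In $I_k$, replace $\delta_{p,k}(x_p)$ by $\delta_{p,k}(x_o)$, and then apply \eqref{second} with $y=x_p-x_o$ and $y'=\delta_{p,k}(x_o)$. By Lemma \ref{lem:block}(a), $|I_k|\lesssim Sz+(SMz)^{s/2}$. Hence $\E|I_k|^2\lesssim hS^2+r^sK\lesssim r^sK$. Here we used $h\lesssim r^s$ and $S^2\lesssim S^sM^{2-s}\le K$.

For $J_k$, put $y_j=f(x_o)\xi_j$. By Lemma \ref{lem:block}(b) and at most two applications of \eqref{second},
\[
\Big|f\big(x_o+\delta_{p,k}(x_o)\big)-f(x_o)-\sum_{j\prec_pk}\big(f(x_o+y_j)-f(x_o)\big)\Big|\lesssim Me+\sum_{j<l}(|y_j||y_l|)^{s/2}.
\]
When we multiply by $w_p$ and sum over $p$, the terms $f(x_o+y_j)-f(x_o)$ cancel by (P2). Therefore
\[
\E|J_k|^2\lesssim M^2h^2+M^{2s}(\E|\xi_1|^s)^2\lesssim(rM)^{2s}\le r^sK.
\]
This proves \eqref{Hk}.
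\end{proof}

We can now iterate over the blocks.

\begin{proposition}\label{prop:key}
For the configuration $(X_1^{n,p})_{p\in\cP}$ we have
\[
\E S^s\le\E K\lesssim r^s,\qquad\E G\lesssim r^{2s},\qquad\text{and, if }s>1,\quad\E|B|^2\lesssim r^{2s}.
\]
\end{proposition}

\begin{proof}
Let $K_i,G_i,B_i$ be the values for the configuration $(X^{n,p}_{i/n})_{p\in\cP}$. Each block is independent of the previous ones, so the three lemmas apply conditionally at every step. At time zero the six points coincide, so $K_0\lesssim r^s$, $G_0=0$ and $B_0=0$. Lemma \ref{lem:K} gives $\E K_i\lesssim r^s$ for $i\le n$. Lemma \ref{lem:G} then gives $\E G_{i+1}\le(1+Ch)\E G_i+Chr^{2s}$, whence $\E G_i\lesssim r^{2s}$ for $i\le n$. In the same way, Lemma \ref{lem:B} gives $\E|B_i|^2\lesssim r^{2s}$.
\end{proof}

\subsection{Conclusion}
The fast rates of \cite{Jacod,BKN} do lead to a central limit theorem at canonical cost, once the level difference is replaced by $D_n$. Our results assume exact increments and at least a finite second moment. They do not cover arbitrary Lipschitz data when $Y$ has a Gaussian part or Blumenthal--Getoor index two; there we need the additional regularity of case (B). Nor do they cover payoffs that depend on the running maximum. Two jumps of opposite signs in one step also affect such payoffs, and it would be interesting to know whether the same six schemes reduce their variance.

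\appendix
\section{Proof of Lemmas \ref{lem:rates} and \ref{lem:mom}}\label{app:A}

\subsection{Proof of Lemma \ref{lem:rates}}
Let $h=1/n$. The four sequences take values in $(0,1]$ and satisfy $h\lesssim r_n^s$.

(i) and (ii). In case (i) put $\beta=2$, so that $\E|\xi|^\beta\lesssim h$ by \eqref{mom}. In case (ii), the Burkholder--Davis--Gundy inequality and the subadditivity of $x\mapsto x^{\beta/2}$ give
\[
\E|\xi|^\beta\lesssim h^\beta+\E\sum_{t\le h/4}|\Delta Y_t|^\beta\lesssim h.
\]
In both cases $\E|\xi|^s\lesssim h^{s/\beta}=r_n^s$. Since $\omega(x)\le x^\beta$, we also have $\E\,\omega(|\xi||\xi'|/r_n)\lesssim h^2r_n^{-\beta}=h$.

(iii). As $\int|x|^2F(dx)<\infty$, the bound in \eqref{Htail} holds for all $u>0$. Hence $\int_{|x|\le u}|x|^2F(dx)\lesssim u^{2-\alpha}$ and $\int_{|x|>u}|x|F(dx)\lesssim u^{1-\alpha}$. Split $\xi$ into its mean, its compensated jumps of size at most $u$, and its compensated larger jumps. Markov's inequality, with the exponents $\alpha$, $2$ and $1$ respectively, gives
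\[
\PP(|\xi|>u)\lesssim hu^{-\alpha}\qquad\text{for all }u>0.
\]
Since $s<\alpha<2$, it follows that for $y>0$,
\[
\E\,\omega(y|\xi|)\lesssim hy^\alpha\int_0^\infty\omega'(u)u^{-\alpha}du\lesssim hy^\alpha.
\]
It also follows that
\[
\E|\xi|^\alpha\le\E(|\xi|^\alpha\wedge1)+\E|\xi|^2\lesssim h+h\int_{h^{1/\alpha}}^1\frac{du}u\lesssim r_n^\alpha.
\]
Thus $\E|\xi|^s\lesssim r_n^s$ and $\E\,\omega(|\xi||\xi'|/r_n)\lesssim hr_n^{-\alpha}\,\E|\xi'|^\alpha\lesssim h$.

(iv). Use the same splitting with $u=h$. The small jumps have $L^2$ norm $O(h)$, and the large ones have $L^1$ norm at most $h\int_{|x|>h}|x|F(dx)\lesssim h\log(n+1)$. So $\E|\xi|\lesssim h\log(n+1)\lesssim r_n$, and $\E\,\omega(|\xi||\xi'|/r_n)\le(\E|\xi|)^2/r_n\lesssim h$.\qed

\subsection{Proof of Lemma \ref{lem:mom}}
Summing over the possible orders of the increments, we get
\[
\E(a_1^{q_1}a_2^{q_2}a_3^{q_3}a_4^{q_4})\le24\prod_{i=1}^4\E|\xi|^{q_i}.
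\]
By \eqref{mom} and \eqref{adm}, and because $h\lesssim r^s\le r$, we have for $q\le2s$
\[
\E|\xi|^q\lesssim1\ \ (q\ge0),\qquad\E|\xi|^q\lesssim r\ \ (q\ge1),\qquad\E|\xi|^q\lesssim r^s\ \ (q\ge s),\qquad\E|\xi|^q\lesssim h\ \ (q\ge2).
\]
We apply these rules after expanding each factor through $b_i^q\lesssim1+a_i^q$. No exponent will exceed $2s$. Note that
\[
z\lesssim a_1b_2b_3b_4,\qquad e\lesssim a_1a_2b_3b_4.
\]
This gives \eqref{m1} at once. It also gives the second bound in \eqref{m2}, since $z^ue^v\lesssim a_1^{u+v}a_2^vb_2^u(b_3b_4)^{u+v}$ and $2\le u+v\le2s$. Next, $e\lesssim a_1a_2+a_1a_2a_3b_4$, so
\[
\E\,\omega(e/r)\lesssim\E\,\omega(|\xi||\xi'|/r)+r^{-2}\,\E(a_1a_2a_3b_4)^2\lesssim h+h^3r^{-2}\lesssim h.
\]
For \eqref{m3} we use $a_3\le a_2$, which gives
\[
a_3^2b_2^2\lesssim a_2a_3+a_2^2a_3^2,\qquad a_3^2b_2^2a_2^{2\gamma}\lesssim(a_2a_3)^s+a_2^{2s}a_3^2.
\]
Therefore
\begin{align*}
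g^2(1+z)^{2\gamma}&\lesssim a_1^2b_1^{2\gamma}\,(a_2a_3+a_2^2a_3^2)(b_2b_3)^{2\gamma}\,b_4^{2s},\\
g^2e^{2\gamma}&\lesssim a_1^{2s}\,\big((a_2a_3)^s+a_2^{2s}a_3^2\big)b_3^{2\gamma}\,b_4^{2s}.
\end{align*}
After expansion, the exponent of $a_1$ lies in $[2,2s]$. The exponents of $a_2$ and $a_3$ lie in $[1,2s]$ in the first line and in $[s,2s]$ in the second. This proves \eqref{m3}.\qed

\section{Proof of Proposition \ref{prop:sharp}}\label{app:B}

The second coordinate of $X_1^{n,p}$ is the sum of the products of all pairs of increments that are used in different Euler steps. Let $A_1,A_2,A_3$ be the sums of the products of the pairs that share a step, for the three patterns of $\cP_-$. Each $A_j$ is a sum of $2n$ independent copies of $\xi\xi'$. The corresponding sum is $A_1+A_2+A_3$ for the pattern $o$, and $0$ for the two other patterns of $\cP_+$.

Let $\tau\ge1$ be a constant, to be chosen below, and write $r=r_n$. Consider the complex payoff $\varphi_n(x)=r^s\exp(\mathrm i\tau x^{(2)}/r)$. Its Lipschitz constant is at most $\tau$, and the $\gamma$-H\"older constant of its derivative is at most $2\tau^s$. It is enough to prove the lower bound for $\E|D_n|^2$, and then to take the real or the imaginary part of $\varphi_n$. With $v_j=\exp(-\mathrm i\tau A_j/r)$, we have
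\[
|D_n|=r^s\,|2+v_1v_2v_3-v_1-v_2-v_3|.
\]
Suppose that the right side vanishes for some complex numbers $v_j$ of modulus one, and put $\Pi=v_1v_2v_3$. Taking conjugates gives $v_1v_2+v_2v_3+v_3v_1=1+2\Pi$, so $\prod_j(x-v_j)=(x-1)^2(x-\Pi)$. Hence at least two of the $v_j$ equal $1$. By compactness, there is $c_0>0$ such that $|D_n|\ge c_0r^s$ whenever $\operatorname{Re}v_j\le9/10$ for at least two indices $j$.

We show that this event has probability bounded away from zero. Below, the positive constants $c_i$ depend only on $\alpha$. The exponent $\Psi(y)=\int(1-\cos xy)F(dx)$ satisfies $\Psi(y)\ge c_1|y|^\alpha$ for $|y|\ge1$, and
\[
\E v_j=\Big(\E\exp\big(-\Psi(\tau\xi/r)/4n\big)\Big)^{2n}.
\]
On $[0,1/4n]$, the mean number of jumps larger than $r$ is $O(1/\log n)$, and the sum of the smaller jumps is centered with variance $O(r^2/\log n)$. Consider the event that there is exactly one jump larger than $r$, that its size lies in $[2r,1/2]$, and that the smaller jumps contribute at most $r$. Restricting to this event, we get for large $n$
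\[
\E\big(|\xi|^\alpha;\ r\le|\xi|\le1\big)\ge\frac{c_2}n\int_{2r}^{1/2}\frac{dx}x\ge c_3\frac{\log(n+1)}n.
\]
When $r\le|\xi|\le1$ and $\log(n+1)\ge\tau^\alpha$, we have
\[
1-\exp\big(-\Psi(\tau\xi/r)/4n\big)\ge c_4\,\frac{\tau^\alpha|\xi|^\alpha}{\log(n+1)}.
\]
It follows that $\E v_j\le\exp(-c_5\tau^\alpha)$ for large $n$. Choose $\tau$ so that this is at most $1/10$. Then $\PP(\operatorname{Re}v_j\le9/10)\ge8/19$ for each $j$. The mean number of such indices is at least $24/19$, and there are at most three of them. So there are at least two with probability at least $5/38$.\qed

\end{document}
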